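\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{The Erd\H{o}s--Hajnal property of region intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Tomon proved that string graphs have the Erd\H{o}s--Hajnal property. We extend this from the plane to every proper minor-closed class. If $G$ is the intersection graph of $n$ connected subgraphs of a $K_h$-minor-free graph, then $n\le \alpha(G)^{1+\eps}\omega(G)^{O(\log(h/\eps))}$ for all $0<\eps\le 1/2$. The logarithmic dependence on $h$ is optimal. In particular, $G$ has a clique or an independent set of size $n^{\Omega(1/\log h)}$.
\end{abstract}

\section{Introduction}

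We write $\alpha(G)$ for the independence number of a graph $G$, and $\omega(G)$ for its clique number. A class of graphs has the \emph{Erd\H{o}s--Hajnal property} if, for some $c>0$, all of its members satisfy $\max\{\alpha(G),\omega(G)\}\ge |V(G)|^c$. Erd\H{o}s and Hajnal \cite{EH} conjectured that every class with a forbidden induced subgraph has this property. The conjecture is open. It was recently proved for graphs of bounded VC-dimension \cite{NSS}, and for graphs with a forbidden induced path \cite{HZZ,Ng}.

Neither of these results covers \emph{string graphs}, the intersection graphs of curves in the plane. For these, polynomial bounds were first obtained under restrictions on the curves. Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} treated $x$-monotone curves, and Fox, Pach and T\'oth \cite{FPT} treated curves that cross each other a bounded number of times. Fox and Pach \cite{FP14} showed that every string graph $G$ on $n$ vertices satisfies $\alpha(G)\ge n/(\log n)^{O(\log\omega(G))}$. Finally, Tomon \cite{T} proved the Erd\H{o}s--Hajnal property for all string graphs. Fox, Pach and Suk \cite{FPS} strengthened his conclusion: there is an independent set of size $n^{1-\eps}$ or a clique of size $n^{\delta(\eps)}$.

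A \emph{region} in a graph $\Gamma$ is a nonempty connected subgraph of $\Gamma$. Following Lee \cite{Lee}, we call $G$ a \emph{region intersection graph over $\Gamma$} if there are regions $(R_v)_{v\in V(G)}$ in $\Gamma$ such that distinct $u,v$ are adjacent exactly when $R_u$ and $R_v$ share a vertex. String graphs are precisely the region intersection graphs over planar graphs. Allowing any $K_h$-minor-free $\Gamma$ gives much larger classes, which include the intersection graphs of curves on any fixed surface. Lee extended the separator theorem for string graphs to these classes, but to our knowledge their Erd\H{o}s--Hajnal property has not been established. We prove it in the following strong form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $h\ge2$ and $0<\eps\le 1/2$, and let $G$ be a region intersection graph over a $K_h$-minor-free graph. Then
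$$|V(G)|\le \alpha(G)^{1+\eps}\,\omega(G)^{C\log (h/\eps)}.$$
\end{theorem}

The case $h=5$ contains Tomon's theorem and the strengthening just mentioned. Taking $\eps=1/\log n$ gives $\alpha(G)\ge n/(h\log n)^{O(\log\omega(G))}$, which extends the bound of Fox and Pach. Taking $\eps=1/2$ gives the following.

\begin{corollary}\label{cor:EH}
There is an absolute constant $c>0$ such that among any $n$ connected subgraphs of a $K_h$-minor-free graph, at least $n^{c/\log h}$ are pairwise intersecting or pairwise disjoint.
\end{corollary}

In particular, the same holds for $n$ curves on a surface of Euler genus $g$, with exponent $\Omega(1/\log(g+2))$.

Theorem \ref{thm:main} is best possible in three respects. Note first that every graph $G$ is a region intersection graph over any $\Gamma$ that has the $1$-subdivision of $G$ as a minor: let $R_v$ be spanned by the branch sets of $v$ and of the edges at $v$.
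\begin{enumerate}
\item \emph{A minor must be excluded.} If a class $\mathcal H$ excludes no minor, then every graph is a region intersection graph over a member of $\mathcal H$. So the region intersection graphs over $\mathcal H$ have the Erd\H{o}s--Hajnal property if and only if $\mathcal H$ excludes a minor. Thus the Erd\H{o}s--Hajnal conjecture holds for every class of this form.
\item \emph{The exponent of $\omega(G)$ must grow like $\log h$.} For $h\ge4$, the $1$-subdivision of a graph on $h-1$ vertices is $K_h$-minor-free. There are triangle-free graphs on $h-1$ vertices with independence number $O(\sqrt h\log h)$ \cite{E}. Hence the exponent must be at least $(1/4-o(1))\log_2 h$, even when $\eps=1/2$.
\item \emph{The exponent of $\alpha(G)$ cannot be $1$.} Walczak \cite{W} constructed triangle-free string graphs on $n$ vertices with independence number $o(n)$.
\end{enumerate}

Let us also say what we do not prove. We use the planar results of \cite{FP12,T} as ingredients, and we do not improve the numerical exponent for string graphs. Random graphs on $h-1$ vertices show that the exponent in Corollary \ref{cor:EH} is at most $O(\log\log h/\log h)$, and we leave this gap of $\log\log h$ open. Finally, one would like the Erd\H{o}s--Hajnal property for all graphs excluding an induced minor. These classes are more general than ours \cite{BH}, and our method does not reach them.

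\section{Overview of the proof}

A \emph{separator} of an $n$-vertex graph is a set $S$ of vertices such that the other vertices can be split into two sets of size at most $2n/3$ with no edges between them. A \emph{complete blockade} is a sequence of $t\ge2$ disjoint nonempty vertex sets $X_1,\dots,X_t$ such that any two vertices from different sets are adjacent.

\bigskip\noindent
\textbf{Previous approach:} Tomon's argument distinguishes sparse string graphs from dense ones. The sparse ones have small separators.

\begin{theorem}[Lee \cite{Lee}]\label{thm:lee}
There is a constant $c_0$ such that every string graph with $e$ edges has a separator of size at most $c_0\sqrt e$.
\end{theorem}

A dense string graph has a dense spanning subgraph that is an incomparability graph, by a theorem of Fox and Pach \cite{FP12}. Tomon \cite[Theorem 3]{T} found large complete blockades in dense incomparability graphs. Together these results say the following.

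\begin{theorem}[Fox and Pach \cite{FP12}, Tomon \cite{T}]\label{thm:dense}
For every $\lambda>0$ there is $\beta>0$ such that every string graph with $m\ge1$ vertices and at least $\lambda m^2$ edges has a complete blockade $X_1,\dots,X_t$ with $|X_i|\ge m/t^\beta$ for all $i$.
\end{theorem}

The difficulty in going beyond the plane lies in the dense case. The partial order in \cite{FP12} records which of two disjoint curves lies above the other, and this has no meaning in a general graph $\Gamma$.

\bigskip\noindent
\textbf{New ideas:} The graph minor structure theorem reduces the problem to regions on a surface, where intersections along a few faces may be false, that is, may not correspond to edges of $G$. If the family of regions is sparse, then we can cut the surface open and lose only a few regions. This fails for a dense family, where each cut may meet every region.

We therefore make a dense family sparse on purpose. Using Brouwer's fixed point theorem, we trim the regions so that the maximum degree drops to a prescribed value while the average degree stays comparable to it. Now cutting the surface destroys few edges. What remains is a string graph of density $(\eps/h)^{O(1)}$, and Theorem \ref{thm:dense} yields a complete blockade in it. A separate planar argument shows that false intersections are rare. All losses are polynomial in $h/\eps$, which is why the final exponent is logarithmic.

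\bigskip\noindent
\textbf{Notation:} Graphs are finite, logarithms are to base $2$, and the constants in $O(\cdot)$ are absolute. Families of regions are indexed, so repetitions are allowed. Surfaces are closed and connected. We use Tur\'an's bound: a graph with $s$ vertices and average degree at most $d$ has an independent set of size at least $s/(d+1)$.

\section{Regions on surfaces}\label{sect:surfaces}

Let $k\ge1$. A \emph{$k$-host} is a graph $\Gamma$ embedded in a surface of Euler genus at most $k$, together with a set $Z$ of at most $k$ vertices, called \emph{poles}. A vertex of $\Gamma-Z$ is \emph{special} if it is adjacent to a pole. A \emph{$k$-model} of a graph $G$ consists of a $k$-host and regions $(R_v)_{v\in V(G)}$ in $\Gamma-Z$ with the following properties.
\begin{enumerate}
\item[(M1)] If $uv\in E(G)$, then $R_u$ and $R_v$ share a vertex.
\item[(M2)] If $u\ne v$ and $R_u,R_v$ share a vertex that is not special, then $uv\in E(G)$.
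\item[(M3)] For each special vertex $p$, the set $\{v: p\in R_v\}$ is a union of at most $k$ cliques of $G$.
\end{enumerate}
In particular, each vertex of $\Gamma$ lies in at most $k\omega(G)$ regions. If $G$ has a $k$-model, then so do its induced subgraphs.

A family of regions in $\Gamma-Z$ is \emph{flat} if the following graph is planar: take the union of the regions, and add one new vertex adjacent to all special vertices in this union. Subfamilies of flat families are flat. The intersection graph of a flat family is a string graph, because a connected subgraph of a plane graph can be traced by a curve.

The main step towards Theorem \ref{thm:main} is the next result.

\begin{theorem}\label{thm:flat}
There is an absolute constant $C_0$ with the following property. Let $k\ge1$, $0<\eps\le1/2$ and $K=k/\eps$. Let $G$ be a graph on $n\ge (K\omega(G))^{C_0}$ vertices that has a $k$-model $(R_v)$ and has no separator of size at most $\eps n/5$. Then there are $U\subseteq V(G)$ and regions $R'_v\subseteq R_v$ for $v\in U$ that form a flat family with at least $K^{-C_0}n^2$ intersecting pairs.
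\end{theorem}

We start with the trimming lemma, which holds in any graph. The equilibrium in its proof is in the spirit of stable matchings \cite{GS}.

\begin{lemma}\label{lem:trim}
Let $(R_v)_{v\in V}$ be $n$ regions in a graph, with at least $\rho n^2$ intersecting pairs, where $\rho>0$. Suppose that no vertex lies in more than $D$ of the regions, and let $8D/\rho\le\Delta\le\rho n$. Then there are subgraphs $R'_v\subseteq R_v$, each connected or empty, whose intersection graph has maximum degree at most $\Delta$ and at least $\rho\Delta n/8$ edges.
\end{lemma}

\begin{proof}
Let $m_v=|V(R_v)|$. Order the vertices of $R_v$ so that, for each $j\ge 1$, the first $j$ of them induce a connected subgraph $R_v(j)$ of $R_v$. Let $R_v(0)$ be empty.

Given a point $x$ of the box $Q=\prod_v[0,m_v]$, choose independent random integers $j_v\in\{\lfloor x_v\rfloor,\lceil x_v\rceil\}$ with $\mathbb E j_v=x_v$. Let $G_x$ be the intersection graph of the subgraphs $R_v(j_v)$, and let $d_v(x)$ be the expected degree of $v$ in $G_x$. The function $d_v$ is continuous, and it vanishes when $x_v=0$. By Brouwer's theorem, the map $f:Q\to Q$ given by
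$$f(x)_v=\min\bigl\{m_v,\ \max\{0,\ x_v+\Delta-d_v(x)\}\bigr\}$$
has a fixed point $x$. If $d_v(x)>\Delta$, then $x_v=0$, which is impossible. So $d_v(x)\le\Delta$ for every $v$. Moreover, $d_v(x)<\Delta$ implies $x_v=m_v$.

Let $V_1=\{v:d_v(x)=\Delta\}$. The regions indexed by $V\setminus V_1$ are never trimmed, so they form at most $\Delta n/2\le\rho n^2/2$ intersecting pairs. The other intersecting pairs of the original family involve $V_1$, so $|V_1|\ge\rho n/2$. Hence the expected number of edges of $G_x$ is at least $\rho\Delta n/4$.

Put $R'_v=R_v(\lfloor x_v\rfloor)$, and let $G'$ be the intersection graph of these subgraphs. Every outcome of $G_x$ contains $G'$, so $G'$ has maximum degree at most $\Delta$. Each $R_v(j_v)$ has at most one vertex outside $R'_v$, so every outcome has at most $Dn$ more edges than $G'$. Therefore $G'$ has at least $\rho\Delta n/4-Dn\ge\rho\Delta n/8$ edges.
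\end{proof}

Next we show that sparse families are almost flat. Cutting a surface along cycles supplied by breadth-first search is a classical method, see for instance \cite{GHT}. Here we have to bound the number of regions that a cut meets, rather than its length.

\begin{lemma}\label{lem:cut}
Let $(\Gamma,Z)$ be a $k$-host, let $0<\eta\le1$, and put $\sigma=\eta/(60k)$. Consider a family of at most $n$ regions in $\Gamma-Z$, each of which meets at most $\sigma^4n$ members of the family, itself included. Then the family can be made flat by discarding at most $\eta n$ regions.
\end{lemma}

\begin{proof}
We repeatedly discard regions and modify the graph, the surface and the poles. Throughout, the surviving regions are unchanged and avoid the poles, and each originally special vertex in a surviving region is adjacent to a pole. Let $G$ denote the intersection graph of the surviving regions, let $g$ be the Euler genus of the current surface, and let $Z$ be the current set of poles.

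\medskip\noindent
\textbf{Operation 1.} If a component of $G$ has a partition $X\cup L\cup Y$ with no edges between $X$ and $Y$ and with $|L|<\eta|X||Y|/n$, discard $L$.

\medskip
A pair of regions is separated at most once. So all uses of Operation 1 together discard at most $\frac\eta n\binom n2\le\eta n/2$ regions.

The other two operations are used only when Operation 1 is unavailable. In that situation, let $U$ be a component of $G$. Fix a root $u_0\in U$, and let $L_i$ be the set of vertices at distance $i$ from $u_0$ in $G$. A \emph{branch} is the union of the regions along a shortest path of $G$ starting at $u_0$. Branches are connected, and every region of $U$ lies in a branch.

We claim that a branch meets at most $3\sigma n$ surviving regions. The underlying path has at most one vertex in each layer, so the branch meets at most $3\sigma^4n$ regions of each layer. The layers $L_i$ with $\sum_{j<i}|L_j|<\sigma n$ form an initial segment, and all but the last of them contain fewer than $\sigma n$ regions in total. A symmetric statement holds for the layers with $\sum_{j>i}|L_j|<\sigma n$. Every other layer has at least $\eta\sigma^2n$ elements, since Operation 1 is unavailable, so there are at most $1/(\eta\sigma^2)$ other layers. Thus the branch meets at most
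$$2\sigma n+3\sigma^4n\left(2+\frac1{\eta\sigma^2}\right)\le3\sigma n$$
regions, as claimed.

Let $F_U$ be the union of the regions of $U$. This is a connected graph.

\medskip\noindent
\textbf{Operation 2.} Suppose that two distinct poles have neighbors in $F_U$. They are joined by a path whose inner vertices lie in the union of two branches. Discard the regions that meet this path, and contract the path to a single pole. This decreases $|Z|$ and leaves the surface unchanged.

\medskip
If at most one pole has a neighbor in $F_U$, let $F_U^*$ be obtained from $F_U$ by adding this pole, if it exists, with its edges to $F_U$.

\medskip\noindent
\textbf{Operation 3.} Suppose that $F_U^*$ is not planar. Then it contains a cycle that is nonzero in the mod $2$ homology of the surface. Indeed, otherwise the mod $2$ intersection form vanishes on a regular neighborhood of $F_U^*$, so this neighborhood is a sphere with holes.

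We find such a cycle within three branches and the pole. Fix a vertex $p_0$ of $R_{u_0}$. For each vertex $p$ of $F_U$, choose a walk $W_p$ from $p_0$ to $p$ inside one branch. For the pole, extend one of these walks by an edge. Every edge $pq$ of $F_U^*$ gives a closed walk formed by $W_p$, $pq$ and $W_q$. Its vertices, apart from the pole, lie in at most three branches. Each cycle is the mod $2$ sum of the closed walks of its edges. So one of these closed walks is nonzero in homology, and it contains a cycle that is nonzero in homology.

This cycle does not separate the surface. Discard the regions that meet it, cut the surface along it, and cap the resulting holes with discs. This decreases $g$ by at least $1$. If the cycle passes through the pole, then the pole is split into two vertices, and we declare both of them poles. Each edge from the pole to a surviving region stays attached to one of the two.

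\medskip
Operations 2 and 3 both decrease $2g+|Z|$, so they are used at most $3k$ times in total. Together they discard at most $3k\cdot9\sigma n\le\eta n/2$ regions. When no operation is available, every $F_U^*$ is defined and planar, and the graphs $F_U$ are pairwise disjoint. Gluing planar graphs at a single vertex gives a planar graph, so the surviving family is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $G^+$ be the intersection graph of the regions $R_v$. It contains $G$ by (M1). Put
$$\sigma_1=\frac{\eps/20}{60k},\qquad \rho=\min\left\{\frac{\eps\sigma_1^4}{80},\Bigl(\frac{\eps}{20c_0}\Bigr)^2\right\},\qquad \sigma_2=\frac{\rho/16}{60k},\qquad \Delta=\frac{\sigma_2^4n}2 .$$
Since $K\ge2$, each of $\sigma_1,\rho,\sigma_2$ is at least $K^{-O(1)}$. So if $C_0$ is large enough, then $\sigma_1^4n\ge2$ and $\Delta\ge 8k\omega(G)/\rho\ge1$.

Suppose that $G^+$ has fewer than $\rho n^2$ edges. Then at most $4\rho n/\sigma_1^4\le\eps n/20$ of its vertices have degree at least $\sigma_1^4n/2$. Remove them. By Lemma \ref{lem:cut}, removing at most $\eps n/20$ further vertices leaves a string graph. By Theorem \ref{thm:lee}, this string graph has a separator of size at most $c_0\sqrt\rho\, n\le\eps n/20$. The union of these three sets is a separator of $G$ of size less than $\eps n/5$, a contradiction.

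So $G^+$ has at least $\rho n^2$ edges. Apply Lemma \ref{lem:trim} with $D=k\omega(G)$, and drop the empty subgraphs. We get regions $R'_v\subseteq R_v$ with at least $\rho\Delta n/8$ intersecting pairs, each of which meets at most $\Delta$ others. As $\Delta+1\le\sigma_2^4n$, Lemma \ref{lem:cut} makes this family flat by discarding at most $\rho n/16$ regions. This destroys at most $\rho\Delta n/16$ intersecting pairs. At least $\rho\sigma_2^4n^2/32\ge K^{-C_0}n^2$ pairs remain, provided that $C_0$ is large enough.
\end{proof}

Two regions that meet only in special vertices need not give an edge of $G$. The last lemma of this section shows that a flat family has few such pairs.

\begin{lemma}\label{lem:false}
Let $(R_v)$ be a $k$-model of $G$, and let $D=k\omega(G)$. Let $U\subseteq V(G)$ have $s$ elements, and let $(R'_v)_{v\in U}$ be a flat family of regions with $R'_v\subseteq R_v$. Then at most $84\sqrt D\,s^{7/4}$ pairs of the regions $R'_v$ share a special vertex.
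\end{lemma}

\begin{proof}
Draw the union of the regions in the plane, together with a new vertex $z$ adjacent to its special vertices. The edges at $z$ order the special vertices cyclically. By the Jordan curve theorem, if distinct special vertices $a,b,c,d$ appear in this cyclic order, then every $a$--$c$ path avoiding $z$ meets every $b$--$d$ path avoiding $z$.

Consider any partition of the special vertices into $r$ intervals of the cyclic order. Call a region \emph{wide} if it meets at least three of the intervals. We first show that at most $5D^2r^3$ regions are wide.

In a wide region $R'_v$, let $P_v$ be a shortest path between special vertices of different intervals. No inner vertex of $P_v$ is special. Let $a_v\in I$ and $b_v\in I'$ be its ends, and let $c_v$ be a vertex of $R'_v$ in a third interval $I''$. Call $(I,I',I'')$ the \emph{type} of $v$.

Let $u$ and $v$ have the same type. Orient the cyclic order so that $I,I',I''$ appear in this order, and suppose that $a_u$ equals or precedes $a_v$ in $I$. Then $P_u$ meets $R'_v$, because either $a_u=a_v$, or $a_u,a_v,b_u,c_v$ appear in this cyclic order. By (M2), either $uv\in E(G)$, or $R'_v$ contains an end of $P_u$. Among $N$ regions of one type, the second alternative accounts for at most $2DN$ pairs. Tur\'an's bound then gives a clique of $G$ of size at least $N/(4D+1)$. Hence $N\le5D\omega(G)\le5D^2$. There are at most $r^3$ types, which proves the bound on the number of wide regions.

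Now let $\ell=7\sqrt D\,s^{3/4}$. We have to show that at most $12s\ell$ pairs share a special vertex. This is trivial if $\ell\ge s$, so assume that $\ell<s$. Then also $\ell\ge D$. Go once around the cyclic order, ending the current interval as soon as at least $\ell$ regions meet it. Every interval is met by at most $\ell+D\le2\ell$ regions, and every interval except possibly the last is met by at least $\ell$.

Let $r=\lceil5s/\ell\rceil\le6s/\ell$, and suppose that there are more than $r$ intervals. Merge the $r$th interval with all later ones. For the resulting partition, the number of wide regions is at most
$$5D^2r^3\le \frac{1080D^2s^3}{\ell^3}=\frac{1080}{2401}\,\ell<\frac\ell2 .$$
Counting incidences between regions and intervals gives $r\ell\le2s+r\ell/2$, which contradicts $r\ell\ge5s$. So there are at most $r$ intervals. Two regions sharing a special vertex meet a common interval, so there are at most $r\cdot 2\ell^2\le12s\ell$ such pairs.
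\end{proof}

\section{Minimal counterexamples}\label{sect:critical}

Let $0<\eps\le1/2$ and $b\ge1$. Call a graph $G$ \emph{$(\eps,b)$-critical} if it violates the inequality
$$|V(G)|\le\alpha(G)^{1+\eps}\omega(G)^b,$$
while all of its proper induced subgraphs satisfy it. In this section $G$ is such a graph, and we write $n=|V(G)|$, $\alpha=\alpha(G)$ and $\omega=\omega(G)$. Clearly $\omega\ge2$ and $n>\omega^b$. Every proper subset $X$ of $V(G)$ satisfies
\begin{equation}\label{eq:critical}
\frac{|X|}n\le\left(\frac{\alpha(G[X])}{\alpha}\right)^{1+\eps}\left(\frac{\omega(G[X])}{\omega}\right)^b .
\end{equation}
The next two lemmas play the role that the quasi-Erd\H{o}s--Hajnal property plays in \cite{T}.

\begin{lemma}\label{lem:nosep}
Every separator of $G$ has more than $\eps n/5$ vertices.
\end{lemma}

\begin{proof}
Let $S$ be a separator with sides $A$ and $B$. By (\ref{eq:critical}) and $|A|\le2n/3$,
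$$\frac{\alpha(G[A])}\alpha\ge\left(\frac{|A|}n\right)^{1/(1+\eps)}\ge\left(\frac32\right)^{\eps/(1+\eps)}\frac{|A|}n\ge\left(1+\frac\eps4\right)\frac{|A|}n .$$
The same holds for $B$. Since $\alpha(G[A])+\alpha(G[B])\le\alpha$, we get $|A|+|B|\le n/(1+\eps/4)$. Hence $|S|\ge\eps n/(4+\eps)>\eps n/5$.
\end{proof}

\begin{lemma}\label{lem:noblock}
Let $M\ge1$, and let $\Phi$ be a graph on $V(G)$ in which, for every $s$, any $s$ vertices span at most $Ms^{7/4}$ edges. Let $X_1,\dots,X_t$ be a complete blockade in $G\cup\Phi$. Then
$$t\le(3M\omega)^4\qquad\text{and}\qquad\min_i|X_i|\le\frac n{t^b}+(2M+\omega)n^{7/8}.$$
\end{lemma}

\begin{proof}
Choose one vertex from each $X_i$. By Tur\'an's bound, at least $t^{1/4}/(3M)$ of these vertices are independent in $\Phi$. They form a clique of $G$, which gives the first inequality.

Call a vertex \emph{heavy} if its degree in $\Phi$ exceeds $n^{7/8}$. There are at most $2Mn^{7/8}$ heavy vertices. For $i=1,\dots,t$ in turn, let $X'_i$ consist of the vertices of $X_i$ that are not heavy and have no $\Phi$-neighbor in $Q_1\cup\dots\cup Q_{i-1}$, and let $Q_i$ be a largest clique of $G[X'_i]$. At every stage $Q_1\cup\dots\cup Q_i$ is a clique of $G$, so it has at most $\omega$ vertices. It follows that $|X_i\setminus X'_i|\le(2M+\omega)n^{7/8}$ for every $i$, and that $|Q_i|\le\omega/t$ for some $i$. For this $i$, inequality (\ref{eq:critical}) gives $|X'_i|\le n/t^b$.
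\end{proof}

\section{Region intersection graphs}\label{sect:final}

We now combine the previous sections. First we need Theorem \ref{thm:dense} with an exponent that does not depend on the density. Using separators to pass to a dense subgraph is an idea of Fox and Pach \cite{FP08}.

\begin{lemma}\label{lem:string}
There is an absolute constant $\beta$ with the following property. If $\rho>0$ and $n\ge1$, then every string graph with at most $n$ vertices and at least $\rho n^2$ edges has a complete blockade $X_1,\dots,X_t$ with $|X_i|\ge\rho^2n/t^\beta$ for all $i$.
\end{lemma}

\begin{proof}
Choose a nonempty induced subgraph, with $m$ vertices and $e$ edges, that maximizes $e/m^{3/2}$. Then $\sqrt m\ge e/m^{3/2}\ge\rho\sqrt n$, so $m\ge\rho^2n$. Suppose that this subgraph has a separator $S$ with sides $A,B$ and with $|S|\le m/10$. By maximality,
$$e\le\frac e{m^{3/2}}\left(|A\cup S|^{3/2}+|B\cup S|^{3/2}\right)\le e\cdot\frac{11}{10}\left(\frac23+\frac1{10}\right)^{1/2}<e,$$
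which is impossible. So Theorem \ref{thm:lee} gives $e\ge m^2/(10c_0)^2$. Now apply Theorem \ref{thm:dense} with $\lambda=(10c_0)^{-2}$.
\end{proof}

\begin{theorem}\label{thm:model}
There is an absolute constant $C_1\ge1$ such that, for all $k\ge1$ and $0<\eps\le1/2$, every graph $G$ with a $k$-model satisfies
$$|V(G)|\le\alpha(G)^{1+\eps}\omega(G)^{C_1\log(k/\eps)}.$$
\end{theorem}

\begin{proof}
Let $K=k/\eps$ and $b=C_1\log K$, where $C_1$ is large in terms of $C_0$ and $\beta$. If the theorem fails, then some $(\eps,b)$-critical graph $G$ has a $k$-model. Write $n=|V(G)|$ and $\omega=\omega(G)$. Since $K,\omega\ge2$, we have
\begin{equation}\label{eq:large}n>\omega^{C_1\log K}\ge\max\{K,\omega\}^{C_1}\ge(K\omega)^{C_1/2}.
\end{equation}
By (\ref{eq:large}) and Lemma \ref{lem:nosep}, Theorem \ref{thm:flat} applies to $G$. Let $(R'_v)_{v\in U}$ be the resulting flat family. By Lemma \ref{lem:string}, its intersection graph has a complete blockade $X_1,\dots,X_t$ in which every set has size at least
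$$w=\frac n{K^{2C_0}t^\beta}.$$

Let $\Phi$ be the graph on $V(G)$ that joins distinct $u,v\in U$ whenever $R'_u$ and $R'_v$ share a special vertex. By (M2), the blockade is complete in $G\cup\Phi$. By Lemma \ref{lem:false}, applied to subfamilies, $\Phi$ satisfies the hypothesis of Lemma \ref{lem:noblock} with $M=84\sqrt{k\omega}$.

The first conclusion of Lemma \ref{lem:noblock} gives $t\le(K\omega)^{O(1)}$, and so $w\ge n/(K\omega)^{O(1)}$. These implicit constants do not depend on $C_1$. Thus, by (\ref{eq:large}), we have $(2M+\omega)n^{7/8}\le w/2$ if $C_1$ is large enough. The second conclusion now gives $w/2\le n/t^b$, that is,
$$t^{b-\beta}\le2K^{2C_0}.$$
As $t\ge2$, this forces $b\le\beta+1+2C_0\log K$, which is false for $C_1>\beta+1+2C_0$.
\end{proof}

It remains to find a model inside a region intersection graph. The \emph{torso} at a node $x$ of a tree-decomposition $(T,(W_x))$ is the graph induced on the bag $W_x$, with $W_x\cap W_y$ made into a clique for every neighbor $y$ of $x$. A graph $H$ is \emph{$k$-almost embeddable} if there is a set $A$ of at most $k$ vertices such that $H-A=H_0\cup H_1\cup\dots\cup H_q$, where $q\le k$ and the following hold.
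\begin{enumerate}
\item The graph $H_0$ is embedded in a surface of Euler genus at most $k$, and $H_1,\dots,H_q$ are pairwise disjoint.
\item There are disjoint closed discs $D_1,\dots,D_q$ in the surface such that $D_i$ meets the drawing of $H_0$ exactly in $V(H_0)\cap V(H_i)$. These vertices lie on the boundary of $D_i$, in the cyclic order $x_{i,1},\dots,x_{i,m_i}$.
\item For $i\ge1$, the graph $H_i$ has a path-decomposition $B_{i,1},\dots,B_{i,m_i}$ with $x_{i,j}\in B_{i,j}$ and $|B_{i,j}|\le k$ for all $j$.
\end{enumerate}

\begin{theorem}[Robertson and Seymour \cite{RS}; Gorsky, Seweryn and Wiederrecht \cite{GSW}]\label{thm:structure}
For every $h\ge2$ there is $k=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree-decomposition whose torsos are $k$-almost embeddable.
\end{theorem}

The polynomial bound on $k$ comes from \cite{GSW}. It affects only the dependence on $h$ in our results.

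\begin{lemma}\label{lem:reduce}
Let $G$ be a region intersection graph over a $K_h$-minor-free graph, and let $k$ be as in Theorem \ref{thm:structure}. Then $G$ has a separator $V_0\cup V_1$ such that $G[V_0]$ has a $k$-model and $|V_1|\le k\omega(G)$.
\end{lemma}

\begin{proof}
Let $(R_v)$ be the regions, let $n=|V(G)|$, and take the tree-decomposition from Theorem \ref{thm:structure}. The nodes whose bags meet $R_v$ form a subtree $T_v$. Assign $v$ to one node of $T_v$. There is a node $x$ such that each component of $T-x$ is assigned at most $n/2$ vertices of $G$. Adjacent vertices of $G$ have intersecting subtrees. So deleting $S=\{v:x\in T_v\}$ from $G$ leaves components of size at most $n/2$. These can be grouped into two sets of size at most $2n/3$, so $S$ is a separator.

Let $H$ be the torso at $x$, with the notation above. Let $V_1$ be the set of $v\in S$ whose region meets $A$, and put $V_0=S\setminus V_1$. Then $|V_1|\le k\omega(G)$. For $v\in V_0$, the set $N_v=V(R_v)\cap W_x$ is nonempty and connected in $H-A$, because a path that leaves $W_x$ must leave and return through the same set $W_x\cap W_y$.

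Let $u,v\in V_0$ be adjacent in $G$. If $R_u$ and $R_v$ meet outside $W_x$, then both of them meet $W_x\cap W_y$ for some neighbor $y$ of $x$. Therefore
\begin{equation}\label{eq:touch}
N_u\text{ and }N_v\text{ intersect or are joined by an edge of }H-A.
\end{equation}

We build a $k$-host from $H_0$. Inside each disc $D_i$, draw a new path $y_{i,1}\dots y_{i,m_i}$, the edges $x_{i,j}y_{i,j}$, and a pole adjacent to all the vertices $y_{i,j}$. Thus the $y_{i,j}$ are the special vertices. For $p\in V(H-A)$ put
$$\pi(p)=\bigl(\{p\}\cap V(H_0)\bigr)\cup\{y_{i,j}:p\in B_{i,j}\}.$$
This set is nonempty and connected. If $pp'$ is an edge of $H_0$, then it joins $\pi(p)$ to $\pi(p')$. If $pp'$ is an edge of some $H_i$ with $i\ge1$, then $\pi(p)$ and $\pi(p')$ intersect. Hence $\bigcup_{p\in N_v}\pi(p)$ induces a region $\widetilde R_v$ for each $v\in V_0$.

These regions satisfy (M2), since the vertices of $\widetilde R_v$ that are not special belong to $R_v$. They satisfy (M3), since $y_{i,j}\in\widetilde R_v$ only if $R_v$ contains one of the at most $k$ vertices of $B_{i,j}$.

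Finally, suppose that $uv$ is an edge of $G[V_0]$ while $\widetilde R_u$ and $\widetilde R_v$ are disjoint. By (\ref{eq:touch}), some edge $pp'$ of $H_0$ has $p\in N_u$ and $p'\in N_v$. Draw a new path of length two from $p$ to $p'$ alongside this edge. Add its first edge to $\widetilde R_u$ and its second edge to $\widetilde R_v$. The new vertex is not special and lies in no other region. Doing this for every such pair ensures (M1) and preserves (M2) and (M3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\ge1$ be as in Theorem \ref{thm:structure}, and put
$$b_0=C_1\log(k/\eps),\qquad b=b_0+\log(10k/\eps).$$
Then $b=O(\log(h/\eps))$. Region intersection graphs over $K_h$-minor-free graphs are closed under taking induced subgraphs, so it suffices to show that none of them is $(\eps,b)$-critical.

Suppose that $G$ is such a graph, with $n$ vertices, independence number $\alpha$ and clique number $\omega\ge2$. By Lemma \ref{lem:nosep}, Lemma \ref{lem:reduce} and Theorem \ref{thm:model},
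$$\frac{\eps n}5<|V_0|+|V_1|\le\alpha^{1+\eps}\omega^{b_0}+k\omega\le2k\,\alpha^{1+\eps}\omega^{b_0}.$$
Hence $n<(10k/\eps)\,\alpha^{1+\eps}\omega^{b_0}\le\alpha^{1+\eps}\omega^b$, a contradiction.
\end{proof}

\end{document}
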